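\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Bd}{\mathbb B_d}
\newcommand{\dB}{\partial\mathbb B_d}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\newtheorem*{theo}{Theorem}

\begin{document}

\title[Cyclicity and Jensen measures]{Cyclicity and Jensen measures in the Hardy spaces of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a bounded analytic function on the unit ball of $\C^d$, and let $0<p<2$. We prove that $f$ is cyclic in the Hardy space $H^p$ if and only if $f(0)\ne0$ and $\log|f|$ has the mean value property for every Jensen measure of finite entropy. For $d=1$ this is Beurling's condition. The criterion remains valid for $f\in H^q$ whenever $1/p>1/q+1/2$. It follows from a version of Szeg\H{o}'s theorem for the ball, in which the number $1/2$ is optimal. For $p\ge2$ we obtain a necessary condition and a sufficient condition, but no characterization. We also answer a question of Datta and Richter about weak$^*$ cyclicity in $H^\infty$.
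\end{abstract}

\maketitle

\section{Introduction}

Fix $d\in\N$, and let $\sigma$ be the normalized surface measure on the boundary of the unit ball $\Bd\subseteq\C^d$. We denote the Hardy spaces of $\Bd$ by $H^p$, $0<p\le\infty$, and we identify their elements with their boundary values. If $p<\infty$ and $f\in H^p$, then $[f]_p$ is the closure in $H^p$ of the polynomial multiples of $f$. The function $f$ is called cyclic in $H^p$ if $[f]_p=H^p$.

For $d=1$ Beurling's theorem \cite{Beurling} and its $H^p$ versions say that $f$ is cyclic exactly when it is outer, that is, when
\begin{equation}\label{outer}
-\infty<\log|f(0)|=\int\log|f|\,d\sigma .
\end{equation}
In several variables this condition is still necessary, but it is not sufficient, even for bounded functions. For the bidisc this goes back to Rudin \cite{RudinPoly}, and an example for the ball is recalled in Section~\ref{examples}. Finding the right substitute for \eqref{outer} is a long-standing problem, see the survey \cite{SampatSurvey}.

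The results known to us concern special classes of functions. Cyclic polynomials are understood, even in the whole scale of Dirichlet-type spaces \cite{SampatPoly}. For functions of $z_1$ alone the problem is one about Bergman spaces of the disc, where one has the theorems of Korenblum, Roberts, and Brown and Korenblum \cite{Korenblum,Roberts,BrownKorenblum}. There are also sufficient conditions, such as integrability of a power of $1/f$ (see \cite{Nikolski} for the polydisc). For $d\ge2$ we know of no earlier criterion that covers all bounded functions, for any value of $p$. In this paper we give one for $0<p<2$.

The criterion is that \eqref{outer} should hold for a whole family of measures. By a density we mean a measurable function $W\ge0$ on $\dB$ with $\int W\,d\sigma=1$. Its entropy is
$$\Ent(W)=\int W\log W\,d\sigma\in[0,\infty].$$
Let $\PP$ be the cone of real continuous functions on $\overline{\Bd}$ that are plurisubharmonic in $\Bd$. Let $\JJ$ be the set of densities of finite entropy for which $W\,d\sigma$ is a Jensen measure for the origin, that is,
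$$w(0)\le\int wW\,d\sigma\quad\text{for all }w\in\PP .$$

\begin{theorem}\label{main}
Let $0<q\le\infty$, let $f\in H^q$, and let $p>0$ satisfy $1/p>1/q+1/2$. Then the following are equivalent:
\begin{enumerate}
\item $f$ is cyclic in $H^p$,
\item there is $r\in(0,q)$ such that $f$ is cyclic in $H^r$,
\item $f(0)\ne0$, and $\log|f(0)|=\int W\log|f|\,d\sigma$ for every $W\in\JJ$.
\end{enumerate}
In particular, (3) characterizes the bounded functions that are cyclic in $H^p$, for each $0<p<2$.
\end{theorem}

If $d=1$, then $\JJ$ contains only the constant $1$, and (3) is \eqref{outer}. For $d\ge2$ the equivalence of (1) and (2) also appears to be new. Thus, a bounded function that is cyclic in some $H^r$, however small $r$ is, must be cyclic in $H^1$.

Like Aleman, Perfekt, Richter, Sundberg, and Sunkes \cite{APRSS}, we decide cyclicity at the level of the logarithm. They show that a zero-free function $f$ with bounded argument is cyclic in the Drury-Arveson space precisely when $\log f$ lies in the Pick-Smirnov class. To do so they approximate $\log(1/f)$ by multipliers $h_n$, and control $e^{h_n}f$ through the real part of its logarithm. Their method was developed further in \cite{AlemanRichter,DattaRichter}. The Hardy spaces of the ball are not complete Pick spaces when $d\ge2$, and we make no assumption on the argument. We therefore approximate $\log(1/|f|)$ by plurisubharmonic functions $w_n$, and only afterwards replace $e^{w_n}$ by an analytic function.

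This leads to a version of Szeg\H{o}'s theorem. For $0<s<\infty$ and $0\le F\in L^s(\sigma)$ put
\begin{align*}
\Lambda_s(F)&=\inf\{\|uF\|_s: u\text{ a polynomial},\ u(0)=1\},\\
\Gamma_s(F)&=\sup_{W\in\JJ}\exp\Big(\int W\log F\,d\sigma-\frac1s\Ent(W)\Big).
\end{align*}
For $d=1$ the number $\Gamma_s(F)$ is the geometric mean of $F$.

\begin{theorem}\label{szego}
(a) If $0<s<q\le\infty$, $1/p=1/s+1/2$, and $0\le F\in L^q(\sigma)$, then
$$\Gamma_p(F)\le\Lambda_p(F)\le\Gamma_s(F).$$

(b) If $d\ge2$, $0<p,s<\infty$, and $1/p<1/s+1/2$, then there is no constant $C$ such that $\Lambda_p(F)\le C\,\Gamma_s(F)$ for all bounded $F\ge1$.
\end{theorem}

We do not settle the range $p\ge2$, and in particular we do not characterize the cyclic vectors of $H^2$. In that range we show that (3) is necessary. For $f\in H^q$, $q>p$, it becomes sufficient when Jensen measures are replaced by representing measures. Theorem~\ref{szego}(b) shows that the gap cannot be closed by improving the exponent in part (a) for general weights.

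At $p=\infty$ one uses the weak$^*$ topology. Datta and Richter \cite[Section 3]{DattaRichter} ask whether each element of the weak$^*$ closed ideal generated by a multiplier $\phi$ is the weak$^*$ limit of a sequence of multiples of $\phi$. This is true in complete Pick spaces, and they single out $H^\infty(\Bd)$, $d\ge2$, as an open case. The answer there is no.

\begin{theorem}\label{weakstar}
If $d\ge2$, then there is $\phi\in H^\infty$ such that $\phi H^\infty$ is weak$^*$ dense in $H^\infty$, while no sequence in $\phi H^\infty$ converges weak$^*$ to $1$.
\end{theorem}

Section 2 fixes the notation and lists the standard results on which we rely. The necessity of (3) is shown in Section 3. Section 4 contains two lemmas about plurisubharmonic functions, from which Theorems \ref{main} and \ref{szego}(a) are deduced in Section 5. Section 6 is devoted to examples, including the proof of Theorem~\ref{szego}(b), and Section 7 to Theorem~\ref{weakstar}. We end in Section 8 with the question that remains for $p\ge2$ and what we can prove about it.

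\section{Preliminaries}

\subsection{Definitions}
We write $V$, $A$, and $m$ for the normalized Lebesgue measures on $\Bd$, on the unit disc $\D$, and on the unit circle $\T$. Norms $\|\cdot\|_p$ are taken with respect to $\sigma$. Polynomials are always analytic polynomials.

Let $\RR$ be the set of densities of finite entropy such that $h(0)=\int hW\,d\sigma$ for every polynomial $h$. Then $1\in\JJ\subseteq\RR$, and both sets are convex. We refer to \cite{Gamelin} for Jensen measures and representing measures in general.

\subsection{Results from the literature}
The following facts can be found in \cite[Sections 1.4 and 5.6]{RudinBall}. Let $p<\infty$ and $f\in H^p$. The dilates $f_t(z)=f(tz)$ converge to $f$ a.e.\ and in norm as $t\to1$, and $\sup_{t<1}|f_t|\in L^p(\sigma)$. The polynomials are dense in $H^p$, so $f$ is cyclic as soon as $1\in[f]_p$. Point evaluations are continuous, and $|f(0)|\le\|f\|_p$. Almost every slice $\lambda\mapsto f(\lambda\zeta)$ belongs to $H^p(\D)$, and for measurable $G\ge0$ we have
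\begin{equation}\label{slices}
\int G\,d\sigma=\int\!\!\int_\T G(\lambda\zeta)\,dm(\lambda)\,d\sigma(\zeta).
\end{equation}
If $d\ge2$, and if $\sigma'$ is the normalized surface measure on $\partial\mathbb B_{d-1}$, then also
\begin{equation}\label{fibres}
\int G\,d\sigma=(d-1)\int_\D(1-|\lambda|^2)^{d-2}\int G\big(\lambda,\sqrt{1-|\lambda|^2}\,\xi\big)\,d\sigma'(\xi)\,dA(\lambda).
\end{equation}

The one deep result that we need is a special case of Berndtsson's theorem \cite[Theorem 1.1]{Berndtsson}.

\begin{theorem}\label{bo}
Let $\varphi$ be a bounded plurisubharmonic function on $\D\times\Bd$. For $\tau\in\D$ let $K_\tau$ be the reproducing kernel of the space of analytic functions in $L^2(\Bd,e^{-\varphi(\tau,\cdot)}dV)$. Then $\tau\mapsto\log K_\tau(0,0)$ is subharmonic in $\D$.
\end{theorem}

The next two lemmas are standard, and we include their short proofs. The first comes from Young's inequality
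\begin{equation}\label{young}
xy\le x\log x-x+e^y,\qquad x\ge0,\ y\in\mathbb R .
\end{equation}

\begin{lemma}\label{gibbs}
Let $W$ be a density of finite entropy, and let $0\le k\in L^1(\sigma)$. Then $W\log^+k\in L^1(\sigma)$, and
$$\int W\log k\,d\sigma\le\Ent(W)+\log\int k\,d\sigma .$$
\end{lemma}

\begin{proof}
We may assume $\int k\,d\sigma>0$. Integrate \eqref{young} with $x=W$, first for $y=\log^+k$ and then for $y=\log(k/\int k\,d\sigma)$.
\end{proof}

\begin{lemma}\label{normconv}
Let $0<p<\infty$. If $g_n\in H^p$, $g_n(0)=1$, and $\limsup\|g_n\|_p\le1$, then $g_n\to1$ in $H^p$.
\end{lemma}

\begin{proof}
We have $\|g_n\|_p\to1$, so it is enough to prove that $g_n\to1$ in measure.

Suppose first that $d=1$. Choose $N\in\N$ with $2/N\le p$, and write $g_n=B_nh_n^N$, where $B_n$ is inner, $h_n\in H^2$ is outer, and both are positive at $0$. Since $B_n(0)h_n(0)^N=1$, we have
$$1\le h_n(0)\le\|h_n\|_2\le\|g_n\|_p^{1/N}\to1 .$$
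Hence $h_n(0)\to1$ and $B_n(0)\to1$. It follows that $h_n\to1$ and $B_n\to1$ in $H^2$, and so $g_n\to1$ in measure.

For general $d$ the $H^p(\D)$-norms of the slices of $g_n$ are at least $1$, and by \eqref{slices} the mean of their $p$th powers tends to $1$. Thus every subsequence has a further subsequence along which these norms tend to $1$ for a.e.\ $\zeta$. Along it, the case $d=1$, \eqref{slices}, and dominated convergence give $\int\min(1,|g_n-1|)\,d\sigma\to0$.
\end{proof}

\section{A necessary condition for cyclicity}

The results of this section hold for all exponents. We treat $\JJ$ and $\RR$ together, as the latter will be needed in Section \ref{large}.

\begin{lemma}\label{jensen}
Let $0<r<\infty$ and $f\in H^r$ with $f(0)\ne0$. Suppose that $W\in\JJ$, or that $W\in\RR$ and $f$ has no zeros in $\Bd$. Then $W\log|f|\in L^1(\sigma)$, and
$$D(W):=\int W\log|f|\,d\sigma-\log|f(0)|\ge0 .$$
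\end{lemma}

\begin{proof}
For $0<t<1$ we have $\log|f(0)|\le\int W\log|f_t|\,d\sigma$. In the first case this holds because $\log|f_t|$ is the decreasing limit of the functions $\max(\log|f_t|,-n)\in\PP$. In the second case it holds because $\log f_t$ is a uniform limit of polynomials. By Lemma \ref{gibbs} the function $W\log^+\sup_t|f_t|$ is integrable. So we may let $t\to1$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{lower}
Let $0<r<\infty$ and $0\le F\in L^r(\sigma)$. Suppose that $W\in\JJ$ and $u$ is a polynomial with $u(0)=1$, or that $W\in\RR$ and $u=e^h$ for a polynomial $h$ with $h(0)=0$. Then
$$\int W\log F\,d\sigma-\frac1r\Ent(W)\le\log\|uF\|_r .$$
\end{lemma}

\begin{proof}
By Lemma \ref{jensen} the function $W\log|u|$ is integrable, with integral at least $0$. Now apply Lemma \ref{gibbs} to $k=|uF|^r$.
\end{proof}

\begin{theorem}\label{necessary}
Let $0<r<\infty$ and $f\in H^r$.

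(a) If $f$ is cyclic in $H^r$, then $f(0)\ne0$ and $D(W)=0$ for all $W\in\JJ$.

(b) If there are polynomials $h_n$ such that $e^{h_n}f\to1$ in $H^r$, then $f(0)\ne0$ and $D(W)=0$ for all $W\in\RR$.
\end{theorem}

\begin{proof}
Let $u_nf\to1$ in $H^r$, where $u_n$ is a polynomial in case (a) and $u_n=e^{h_n}$ in case (b). Since point evaluations are continuous, $f$ has no zeros in $\Bd$ and $\|u_nf/u_n(0)\|_r\to|f(0)|$. Lemmas \ref{jensen} and \ref{lower} therefore give
\begin{equation}\label{defect}
0\le D(W)\le\frac1r\Ent(W)
\end{equation}
for all $W\in\JJ$, respectively for all $W\in\RR$.

Fix such a $W$ and put $W_t=1-t+tW$ for $0<t\le1$. The functional $D$ is affine and $D(1)\ge0$. Hence \eqref{defect} for $W_t$ yields
$$0\le D(W)\le\frac{D(W_t)}t\le\frac1r\int\frac{\eta(W_t)}{t}\,d\sigma,\qquad \eta(x)=x\log x-x+1 .$$
The function $\eta$ is convex and $\eta(1)=\eta'(1)=0$. Thus $0\le\eta(W_t)/t\le\eta(W)\in L^1(\sigma)$, and $\eta(W_t)/t\to0$ pointwise as $t\to0$. We conclude that $D(W)=0$.
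\end{proof}

\section{Lemmas about plurisubharmonic functions}

The first lemma solves Szeg\H{o}'s extremal problem on the level of logarithms. It is an instance of the duality for entropy minimization, compare \cite{Csiszar}. Duality with Jensen measures has long been used to find subharmonic minorants in problems about zero sets, see \cite{Khabibullin}.

\begin{lemma}\label{duality}
Let $0<s<q\le\infty$ and $0\le F\in L^q(\sigma)$. Then
$$\inf\{\|e^wF\|_s: w\in\PP,\ w(0)=0\}=\Gamma_s(F).$$
The same holds if $\PP$ is replaced by the real parts of the polynomials and, in the definition of $\Gamma_s$, $\JJ$ is replaced by $\RR$.
\end{lemma}

\begin{proof}
Let $\CC$ be the convex cone of those $w$ over which the infimum is taken, and let $\mathcal D$ stand for $\JJ$ or $\RR$ accordingly. A density $W$ of finite entropy lies in $\mathcal D$ exactly when $\int wW\,d\sigma\ge0$ for all $w\in\CC$. Put $k=F^s$, so that $k\in L^{1+\delta}(\sigma)$ for some $\delta>0$. Since $s\CC=\CC$, we must show that
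$$I:=\inf_{w\in\CC}\int e^wk\,d\sigma=\sup_{W\in\mathcal D}\exp\Big(\int W\log k\,d\sigma-\Ent(W)\Big).$$
The inequality $\ge$ is Lemma \ref{gibbs} applied to $e^wk$. For the converse we may assume that $I>0$.

Let $w_n\in\CC$ be a minimizing sequence, and put $x_n=e^{w_n}$. As $(w_n+w_j)/2\in\CC$, we have
$$\int(\sqrt{x_n}-\sqrt{x_j})^2k\,d\sigma\le\int x_nk\,d\sigma+\int x_jk\,d\sigma-2I\to0 .$$
Hence $x_n$ converges in $L^1(k\,d\sigma)$ to some $x\ge0$, and $W=xk/I$ is a density.

If $w\in\CC$ and $t>0$, then $w_n+tw\in\CC$, and letting $n\to\infty$ gives $\int e^{tw}W\,d\sigma\ge1$. Differentiating at $t=0$ we obtain
\begin{equation}\label{isjensen}
\int wW\,d\sigma\ge0\quad\text{for all }w\in\CC .
\end{equation}

Next let $1/2\le t<1$. Then $tw_n\in\CC$. Moreover $x_n^t\to x^t$ in $L^1(k\,d\sigma)$, because $|x_n^t-x^t|\le|x_n-x|^t$. Thus $\int x^tk\,d\sigma\ge I=\int xk\,d\sigma$, that is,
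$$\int\frac{x-x^t}{1-t}\,k\,d\sigma\le0 .$$
As $t\uparrow1$ the quotient increases to $x\log x$, and it is at least $2(x-\sqrt x)\ge-1/2$. It follows that $x\log x\in L^1(k\,d\sigma)$ and
\begin{equation}\label{xlogx}
\int W\log x\,d\sigma\le0 .
\end{equation}

By \eqref{young} we have $\delta x\log^+k\le x\log x+\max(1,k)^\delta$. Multiplying by $k$ we see that $W\log^+k$ is integrable. On the set $\{W>0\}$ we have $\log W=\log x+\log k-\log I$. Hence $W$ has finite entropy, and $W\in\mathcal D$ by \eqref{isjensen}. Finally, by \eqref{xlogx},
$$\int W\log k\,d\sigma-\Ent(W)=\log I-\int W\log x\,d\sigma\ge\log I .\qedhere$$
\end{proof}

The second lemma replaces $e^w$ by a polynomial. It is a boundary form of the Ohsawa-Takegoshi theorem, and we claim no novelty for it. The monotonicity in its proof is the one used by Berndtsson and Lempert \cite{BL}. The passage to the boundary is Guan's argument from his proof of Saitoh's conjecture \cite{Guan}.

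\begin{lemma}\label{OT}
If $w\in\PP$, $w(0)=0$, and $\varepsilon>0$, then there is a polynomial $u$ with $u(0)=1$ and $\|ue^{-w}\|_2<1+\varepsilon$.
\end{lemma}

\begin{proof}
For $|\tau|\le1$ let
$$\mu(\tau)=\min\Big\{\int_{\Bd}|g(z)|^2e^{-2w(\tau z)}\,dV(z): g\text{ analytic in }\Bd,\ g(0)=1\Big\}.$$
Then $\mu(0)=1$ and $\mu(\tau)=\mu(|\tau|)$. Also $\mu$ is continuous, since $w$ is uniformly continuous. We apply Theorem \ref{bo} with $\varphi(\tau,z)=2w(\tau z)$, for which $K_\tau(0,0)=1/\mu(\tau)$. It shows that the radial function $-\log\mu$ is subharmonic in $\D$, and hence nondecreasing in $|\tau|$. Thus $\mu(1)\le\mu(r)\le1$ for $0\le r\le1$.

Let $g$ be the minimizer for $\tau=1$. For $0<r<1$ we have
$$\int_{r\Bd}|g|^2e^{-2w}\,dV=r^{2d}\int_{\Bd}|g(rz)|^2e^{-2w(rz)}\,dV(z)\ge r^{2d}\mu(r)\ge r^{2d}\mu(1).$$
Subtracting this from the integral over $\Bd$ we get
$$\int_{\Bd\setminus r\Bd}|g|^2e^{-2w}\,dV\le(1-r^{2d})\mu(1)\le V(\Bd\setminus r\Bd).$$
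By integration in polar coordinates there is $t\in(r,1)$ such that
$$\int|g(t\zeta)|^2e^{-2w(t\zeta)}\,d\sigma(\zeta)\le1 .$$
If $r$ is close enough to $1$, then the uniform continuity of $w$ gives $\|g_te^{-w}\|_2<1+\varepsilon$. We may now take for $u$ a Taylor polynomial of $g_t$ of sufficiently high degree.
\end{proof}

\section{Logarithms and cyclicity}

\begin{proof}[Proof of Theorem \ref{szego}(a)]
The first inequality is Lemma \ref{lower}. For the second let $\varepsilon>0$. By Lemma \ref{duality} there is $w\in\PP$ with $w(0)=0$ and $\|e^wF\|_s\le\Gamma_s(F)+\varepsilon$. Choose $u$ for this $w$ as in Lemma \ref{OT}. Since $1/p=1/2+1/s$, H\"older's inequality gives
$$\Lambda_p(F)\le\|uF\|_p\le\|ue^{-w}\|_2\,\|e^wF\|_s\le(1+\varepsilon)(\Gamma_s(F)+\varepsilon).\qedhere$$
\end{proof}

We come to Theorem \ref{main}, and we repeat its statement.

\begin{theo}
Let $0<q\le\infty$, let $f\in H^q$, and let $p>0$ satisfy $1/p>1/q+1/2$. Then the following are equivalent:
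\begin{enumerate}
\item $f$ is cyclic in $H^p$,
\item there is $r\in(0,q)$ such that $f$ is cyclic in $H^r$,
\item $f(0)\ne0$, and $\log|f(0)|=\int W\log|f|\,d\sigma$ for every $W\in\JJ$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $p<q$, (1) implies (2). By Theorem \ref{necessary}(a), (2) implies (3).

Assume (3), and define $s$ by $1/s=1/p-1/2$, so that $0<s<q$. The entropy is nonnegative and vanishes at $W=1$. Therefore
$$\Gamma_s(|f|)=|f(0)|\sup_{W\in\JJ}e^{-\Ent(W)/s}=|f(0)| .$$
By Theorem \ref{szego}(a) there are polynomials $u_n$ with $u_n(0)=1$ and $\limsup\|u_nf\|_p\le|f(0)|$. Lemma \ref{normconv} shows that $u_nf/f(0)\to1$ in $H^p$. Hence $f$ is cyclic in $H^p$.
\end{proof}

In dual form the theorem gives a regularity statement for the kernels of co-analytic Toeplitz operators.

\begin{corollary}
Let $f\in H^\infty$ and $2<t<\infty$. If $H^t$ contains a nonzero function orthogonal to $fH^2$, then so does $\bigcap_{r<\infty}H^r$.
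\end{corollary}

\begin{proof}
The hypothesis implies that $f$ is not cyclic in $H^{t/(t-1)}$. By Theorem \ref{main} it is not cyclic in $H^1$. So there is $b\in L^\infty(\sigma)$ with $\int b\,d\sigma=1$ and $\int g\overline b\,d\sigma=0$ for all $g\in[f]_1$. The Szeg\H{o} projection of $b$ equals $1$ at the origin and is orthogonal to $fH^2$. It lies in every $H^r$, $r<\infty$, by \cite[Theorem 6.3.1]{RudinBall}.
\end{proof}

\section{Examples}\label{examples}

We begin with three known examples for $d=2$, which show what the hypotheses of Theorem \ref{main} are for. By \eqref{fibres} the map $g\mapsto g(z_1)$ embeds the Bergman space $L^2_a(\D)$ isometrically in $H^2$, and restriction to $\{z_2=0\}$ maps $H^2$ contractively onto $L^2_a(\D)$. Hence $g(z_1)$ is cyclic in $H^2$ exactly when $g$ is cyclic in $L^2_a(\D)$.

First, the density $W=1$ is not enough. Let $\kappa(\lambda)=\frac{1+\lambda}{1-\lambda}=x+iy$ and $f(z)=e^{-\kappa(z_1)}$. Then $f$ is bounded and satisfies \eqref{outer}. Let $\rho\,dA$ be the average, over $1/4<x_0<1/2$, of the harmonic measures at $0$ of the discs $\{\re\kappa>x_0\}$. In the coordinates $x,y$ we have
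$$\rho\,dA=\frac{4(1-x)\,dx\,dy}{\pi((1-x)^2+y^2)}\quad\Big(\frac14<x<\frac12\Big),\qquad dA=\frac{4\,dx\,dy}{\pi|1+\kappa|^4}.$$
So $\rho$ is comparable to $1+y^2$ on this strip, and $\int\rho\log\rho\,dA<\infty$. By \eqref{fibres} and subharmonicity in each variable, $W(\zeta)=\rho(\zeta_1)$ belongs to $\JJ$. But $\int W\log|f|\,d\sigma=-3/8$, whereas $\log|f(0)|=-1$. Thus $f$ is not cyclic in any $H^r$.

Second, one cannot admit all Jensen measures in (3). Let $S$ be a nonconstant singular inner function that is cyclic in $L^2_a(\D)$, see \cite{Korenblum,Roberts}. Then $S(z_1)$ is cyclic in $H^2$, as noted in \cite{DattaRichter}. However, $\log|S(z_1)|$ does not have the mean value property for arc length on $\T\times\{0\}$.

Third, the theorem fails for $p=q=2$. Borichev and Hedenmalm \cite{BH} constructed a non-cyclic $g\in L^2_a(\D)$ with $1/g\in L^2_a(\D)$. Then $f(z)=g(z_1)$ is not cyclic in $H^2$. It satisfies (3), because Lemma \ref{jensen} applies to both $f$ and $1/f$.

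The next example shows that the loss of $1/2$ in Theorem \ref{szego} is unavoidable. The reason is that a plurisubharmonic function may have a fractional logarithmic singularity along a hyperplane, while an analytic function vanishes to integer order.

\begin{proof}[Proof of Theorem \ref{szego}(b)]
Since $2/p-2/s<1$, there is $0<\theta<1$ such that $\beta=\theta+2/s>2/p$. Let $0<\delta<a<1/8$. Put $F(\zeta)=\delta^{-\beta}$ if $|\zeta_1-a|<\delta$, and $F(\zeta)=1$ otherwise. The constants $c,C$ below do not depend on $a$ or $\delta$.

The function
$$w(z)=\theta\log\frac{\max(|z_1-a|,\delta)}{a}$$
lies in $\PP$ and vanishes at $0$. On the set $\{|\zeta_1-a|<\delta\}$, which has measure at most $(d-1)\delta^2$ by \eqref{fibres}, we have $e^wF=a^{-\theta}\delta^{-2/s}$. Elsewhere $e^wF\le(2/a)^\theta$. By Lemma \ref{duality},
$$\Gamma_s(F)\le\|e^wF\|_s\le Ca^{-\theta}.$$

Now let $u$ be a polynomial with $u(0)=1$, and put $U(\lambda)=u(\lambda,0,\dots,0)$. By \eqref{fibres} and subharmonicity in the last $d-1$ variables,
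$$\int_{|\lambda|<3/4}|U|^p\,dA+\delta^{-\beta p}\int_{|\lambda-a|<\delta}|U|^p\,dA\le C\|uF\|_p^p .$$
The first term controls $|U'|$ on $[0,a]$, and the second term is at least $\delta^{2-\beta p}|U(a)|^p$. Hence
$$1\le|U(a)|+a\max_{[0,a]}|U'|\le C(\delta^{\beta-2/p}+a)\|uF\|_p .$$
Choosing $\delta$ so small that $\delta^{\beta-2/p}\le a$, we obtain $\Lambda_p(F)\ge c/a$. Thus $\Lambda_p(F)/\Gamma_s(F)\ge c\,a^{\theta-1}$, which is unbounded as $a\to0$.
\end{proof}

\section{Bounded approximation}

A sequence in $H^\infty$ converges weak$^*$ exactly when it is bounded and converges pointwise in $\Bd$. To prove Theorem \ref{weakstar} we modify the logarithm of $1-z_2$ near a sequence of parallel discs, so that on those discs the resulting function is nearly singular inner.

\begin{proof}[Proof of Theorem \ref{weakstar}]
Let $b_j=1-2^{-j}$, and let $c_1,c_2,\dots$ be an enumeration of the numbers $b_j+2^{-j-1-i}$, $i,j\ge1$. Every $b_j$ is a limit point of this sequence, and no $c_k$ is. So we can choose $0<\delta_k\le1-c_k$ such that the sets
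$$U_k=\{z\in\Bd:|z_2-c_k|<\delta_k\}$$
are pairwise disjoint. Put $A_k=-\log(1-c_k)$, $r_k=k/(k+1)$, and
$$\chi_k(z)=\frac{\sqrt{1-c_k^2}\,z_1}{1-c_kz_2}.$$
For $z\in\Bd$ we have
$$|1-c_kz_2|^2-|z_2-c_k|^2=(1-c_k^2)(1-|z_2|^2)>(1-c_k^2)|z_1|^2 .$$
Hence $|\chi_k|<1$ in $\Bd$, and $|\chi_k|$ is bounded away from $1$ on the set $E_k=(\Bd\setminus U_k)\cup r_k\Bd$. Choose $N_k\in\N$ so large that
$$h_k=A_k\,\frac{1+r_k\chi_k^{N_k}}{1-r_k\chi_k^{N_k}}-A_k$$
satisfies $|h_k|\le2^{-k}$ on $E_k$. Note that $h_k\in H^\infty$, that $\re h_k\ge-A_k$, and that $\sum h_k$ converges locally uniformly in $\Bd$. Define
$$\phi_n(z)=(1-z_2)\exp\Big(-\sum_{k>n}h_k(z)\Big)\quad(n\ge0),\qquad\phi=\phi_0 .$$

On $U_k$ we have $|1-z_2|\le2e^{-A_k}$ and $\sum_{i\ne k}|h_i|\le1$. Outside all the $U_k$ we have $\sum_i|h_i|\le1$. It follows that $\|\phi_n\|_\infty\le2e$ for all $n$. Moreover $\phi_n\in\phi H^\infty$, and $\phi_n\to1-z_2$ pointwise. Thus the weak$^*$ closure of $\phi H^\infty$, which is an ideal, contains $1-z_2$. It then contains the functions $(1-z_2)/(1-tz_2)$, $0<t<1$. These are bounded by $2$ and tend to $1$ as $t\to1$. Hence $\phi H^\infty$ is weak$^*$ dense.

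We claim that every $\psi\in\phi H^\infty$ satisfies
\begin{equation}\label{obstruction}
|\psi(0,b_j,0,\dots,0)|\le2^{-j}\|\psi\|_\infty,\qquad j\ge1 .
\end{equation}
This estimate prevents a bounded sequence in $\phi H^\infty$ from converging pointwise to $1$, so it will finish the proof.

We may assume that $\psi=u\phi$ with $\|\psi\|_\infty=1$. Choose $M\ge0$ such that $e\|u\|_\infty\le e^M$. For $\lambda\in\D$ let
$$\gamma_k(\lambda)=\Big(\sqrt{1-c_k^2}\,\lambda,c_k,0,\dots,0\Big)\in U_k,\qquad P_k(\lambda)=\re\frac{1+r_k\lambda}{1-r_k\lambda}.$$
Since $\chi_k(\gamma_k(\lambda))=\lambda$, we have $\log|\phi(\gamma_k(\lambda))|\le1-A_kP_k(\lambda^{N_k})$. Therefore
$$\log|\psi(\gamma_k(\lambda))|\le\min\big(0,M-A_kP_k(\lambda^{N_k})\big).$$
The left-hand side is subharmonic, and the right-hand side is continuous on $\overline\D$. As $\int_\T P_k\,dm=1$, we obtain
$$\log|\psi(\gamma_k(0))|\le\int_\T\min(0,M-A_kP_k)\,dm=-A_k+\int_\T\min(A_kP_k,M)\,dm .$$
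Let $k\to\infty$ along a subsequence with $c_k\to b_j$. Then $A_k\to j\log2$ and $P_k\to0$ a.e.\ on $\T$. So the last integral tends to $0$, and \eqref{obstruction} follows.
\end{proof}

\section{Testing cyclicity when $p\ge2$}\label{large}

The restriction on $p$ in Theorem \ref{main} comes only from the $L^2$-norm in Lemma \ref{OT}. The weights in the proof of Theorem \ref{szego}(b) are not moduli of one fixed analytic function, so they leave the following open.

\begin{ques}
If $f\in H^\infty$ satisfies condition (3) of Theorem \ref{main}, must $f$ be cyclic in $H^2$, or even in every $H^p$ with $p<\infty$?
\end{ques}

If one insists on approximants of the form $e^hf$, as in \cite{APRSS}, then Lemma \ref{OT} is not needed. In that case there is a criterion for every $p$.

\begin{theorem}\label{representing}
Let $0<p<q\le\infty$ and $f\in H^q$. There are polynomials $h_n$ such that $e^{h_n}f\to1$ in $H^p$ if and only if $f(0)\ne0$ and
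$$\log|f(0)|=\int W\log|f|\,d\sigma\quad\text{for every }W\in\RR .$$
If this holds, then $f$ is cyclic in $H^p$.
\end{theorem}

\begin{proof}
The necessity is Theorem \ref{necessary}(b). Conversely, if the condition holds, then the second part of Lemma \ref{duality} provides polynomials $h_n$ with $\re h_n(0)=0$ and $\|e^{h_n}f\|_p\to|f(0)|$. Adding constants to them, we can arrange that $e^{h_n(0)}f(0)=1$ and $\|e^{h_n}f\|_p\to1$. Lemma \ref{normconv} now gives $e^{h_n}f\to1$. Each $e^{h_n}$ is a uniform limit of polynomials on $\overline{\Bd}$, so $1\in[f]_p$.
\end{proof}

Thus, for $f\in H^q$ with $q>2$, the mean value property of $\log|f|$ is necessary for cyclicity in $H^2$ when it is tested on $\JJ$, and sufficient when it is tested on $\RR$. We do not know whether these two conditions are equivalent.

\end{document}
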